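\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nodal asymptotics for Eisenstein series]{Asymptotic number of nodal domains and nodal length for Eisenstein series on Schottky surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find asymptotic formulas, at high energy, for the number of nodal domains and the nodal length of an Eisenstein series on a convex co-compact hyperbolic surface. They hold for every such surface and every incoming direction, with no exceptional energies and no condition on the dimension $\delta$ of the limit set. The limiting density of nodal domains never vanishes identically, and it is positive everywhere if and only if $\delta\geq 1/2$. The proof combines Bourgain's de-randomisation, which here produces a non-Gaussian field, with the resolvent estimate of Bourgain and Dyatlov and a bound for the nodal length in sets of small area.
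\end{abstract}
\maketitle

\section{Introduction}

\subsection{Eisenstein series and nodal domains}
Let $\HH=\{z=x+iy: y>0\}$ be the hyperbolic plane, with area element $dA$ and Laplacian $\Delta=y^2(\partial_x^2+\partial_y^2)$. Let $X=\Gamma\backslash\HH$ be a \emph{Schottky surface}, meaning that $\Gamma\subset \mathrm{PSL}_2(\R)$ is non-elementary, torsion-free and convex co-compact, and that $X$ has infinite area. Then $X$ consists of a compact convex core and finitely many funnels, and the limit set $\Lambda\subset\partial\HH$ has dimension $\delta\in(0,1)$.

The generalised eigenfunctions of $X$ are indexed by the energy and by an incoming direction in $\partial\HH\setminus\Lambda$. After conjugating $\Gamma$, we may take this direction to be $\infty$. The \emph{Eisenstein series} is
\begin{align}
E(s,z)=\sum_{\gamma\in\Gamma}y_\gamma(z)^s, \qquad y_\gamma(z)=\Im (\gamma z). \label{series}
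\end{align}
It converges absolutely for $\Re s>\delta$ and continues meromorphically to $\mathbb{C}$. For $\lambda>0$ and $\theta\in\R$, the function
\begin{align*}
F_\lambda(z)=\Re\big(e^{i\theta}E(1/2+i\lambda,z)\big)
\end{align*}
is a real solution on $X$ of
\begin{align}
\Delta F+(1/4+\lambda^2)F=0. \label{eq}
\end{align}
The components of the complement of its zero set are its \emph{nodal domains}. We write $\cN(F_\lambda,U)$ for the number of nodal domains contained in a set $U$, and $\cL(F_\lambda,U)$ for the length of the zero set in $U$.

The study of these nodal sets was begun by Jakobson and Naud \cite{JN}, under the assumption $\delta<1/2$. They showed that, for generic directions, the number of zeros on a geodesic segment has order $\lambda$. They also bounded the number of nodal domains in the convex core by $O(\lambda^2)$, leaving its true growth open. Our aim is to determine the asymptotic behaviour of $\cN$ and $\cL$, for all $\delta$.

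\subsection{The random model}
Berry's model \cite{Be} compares eigenfunctions with a Gaussian field, whose nodal domains have an asymptotic density by the work of Nazarov and Sodin \cite{NS}. Bourgain \cite{Bo} transferred this law to deterministic eigenfunctions of the flat torus by observing them, at the scale of the wavelength, around a random point.

Eisenstein series require a different model. We identify $\R^2$ with $\mathbb{C}$. For $\gamma$ with bottom row $(c_\gamma,d_\gamma)$, the hyperbolic gradient of $\log y_\gamma$, written in the frame $(y\partial_x,y\partial_y)$, is the unit vector
\begin{align}
k_\gamma(z)=i\,\frac{c_\gamma z+d_\gamma}{c_\gamma\bar z+d_\gamma}. \label{k}
\end{align}
It points from $z$ towards $\xi_\gamma=\gamma^{-1}\infty$. Let $(\phi_\gamma)_{\gamma\in\Gamma}$ be independent and uniform on $[0,2\pi]$, and put
\begin{align}
u_z(w)=\sum_{\gamma\in\Gamma}y_\gamma(z)^{1/2}\cos\big(k_\gamma(z)\cdot w+\phi_\gamma\big),\qquad w\in\R^2. \label{model}
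\end{align}
Since $\delta<1$, we have $\sum y_\gamma(z)<\infty$. Hence \eqref{model} converges almost surely in every local Sobolev space, and it defines a stationary solution of the Helmholtz equation in the plane.

For a function $u$ on $\R^2$, let $D(u)$ be the nodal domain containing the origin. Let $\Psi(u)=1/\area D(u)$ if $u(0)\neq0$ and $D(u)$ is bounded, and $\Psi(u)=0$ otherwise. Let $L(u)$ be the length of $\{u=0\}$ in the unit disc, divided by $\pi$. The densities of nodal domains and of nodal length of $u_z$ are
\begin{align*}
\nu(z)=\mathbb{E}[\Psi(u_z)],\qquad \ell(z)=\mathbb{E}[L(u_z)].
\end{align*}
Replacing $z$ by $\gamma z$ only rotates the law of $u_z$, so $\nu$ and $\ell$ are functions on $X$.

\subsection{Statement of main results}
\begin{thm}\label{main}
Let $X$ be any Schottky surface. The functions $\nu$ and $\ell$ are locally integrable. For every bounded open set $U\subset X$ whose boundary has area zero, as $\lambda\to\infty$ we have
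\begin{align}
\cN(F_\lambda,U)&=\lambda^2\int_U\nu\,dA+o(\lambda^2), \label{count}\\
\cL(F_\lambda,U)&=\lambda\int_U\ell\,dA+o(\lambda), \label{length}
\end{align}
uniformly in $\theta$.
\end{thm}

The behaviour of the density $\nu$ changes at $\delta=1/2$.

\begin{thm}\label{positive}
\begin{enumerate}
\item If $\delta\geq1/2$, then $\nu(z)>0$ for every $z\in X$.
\item If $\delta<1/2$, then $\nu$ vanishes on a non-empty open set and is positive on another non-empty open set.
\end{enumerate}
\end{thm}

\begin{cor}
Let $U$ be as in Theorem \ref{main}. Then $\cN(F_\lambda,U)\sim C_U\lambda^2$ with $C_U>0$, provided that $U$ contains a certain compact subset of $X$. If $\delta\geq1/2$, this holds for every non-empty $U$.
\end{cor}

\begin{rem}
Formula \eqref{count} applies to the interior of the convex core for every $\delta$. When $\delta<1/2$, however, we do not prove that the constant is positive for this particular set: the open set found in Theorem \ref{positive} may lie in a funnel. We obtain no rate of convergence in Theorem \ref{main}.
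\end{rem}

\subsection{De-randomisation beyond the range of convergence}
For $z=x+iy\in\HH$, consider the rescaled function
\begin{align*}
F_{\lambda,z}(w)=F_\lambda(z+yw/\lambda),
\end{align*}
cut off smoothly outside $|w|\leq\lambda/2$. The following statement is the core of the proof. We give $C^1(\R^2)$ the topology of $C^1$ convergence on compact sets.

\begin{prop}\label{limit}
Let $K\subset\HH$ be a compact set of positive area, and let $z$ be drawn from normalised area on $K$, independently of the $\phi_\gamma$. As $\lambda\to\infty$, with any choice of $\theta=\theta(\lambda)$, the pair $(z,F_{\lambda,z})$ converges in law to $(z,u_z)$ in $K\times C^1(\R^2)$.
\end{prop}

To see why this should hold, observe that each term of \eqref{series} looks near $z$ like a plane wave with phase $\lambda\log y_\gamma(z)$. These phases become independent because the functions $\log y_\gamma$ are singular at different boundary points. For $\delta<1/2$ this is essentially a proof. For $\delta\geq1/2$ the series does not converge absolutely on the critical line. We then truncate it at height $\lambda^{-1/10}$, gain a small power of $\lambda$ from the orthogonality of the terms, and control the error with the resolvent estimate of \cite{BD}.

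Convergence in law says nothing about what happens on a set of small area, where the nodal length might concentrate. We exclude this in Proposition \ref{small}. The same bound shows that nodal domains much longer than the wavelength are rare.

\subsection{Related results}
Guillarmou and Naud \cite{GN} found the limiting distribution of $|E|^2$ for $\delta<1/2$. Dyatlov and Guillarmou \cite{DG} treated all $\delta$, on average over the direction and the energy. The closest work to ours is due to Ingremeau. Under a pressure condition, which here reads $\delta<1/2$, he proved nodal volume bounds of the correct order for distorted plane waves in non-positive curvature \cite{I1}. He also obtained a lower bound of order $\lambda^2$ for the nodal count of a sum of two such waves, under genericity assumptions \cite{I2}. The use of a local sum of plane waves to produce stable nodal domains in this setting comes from \cite{I2}. As far as we know, neither \eqref{count} nor \eqref{length} was known for any Schottky surface.

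Bourgain's method was developed in \cite{BW} and expressed through local weak limits in \cite{I3}. Ingremeau and Rivera \cite{IR} used the independence of phases for propagated Lagrangian states. On the torus, Sartori used Jensen's and Crofton's formulas to bound the nodal length in small balls and so localise the nodal count \cite{S1}, and he derived nodal length asymptotics from de-randomisation and uniform integrability \cite{S2}. We follow both schemes, although the estimates themselves are proved differently.

\subsection{Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$, and $f\asymp g$ if $f\ll g\ll f$. Constants may depend on $\Gamma$ and on the compact sets involved, but never on $\lambda$ or $\theta$. On $\HH$ and $X$, the discs $B(z,r)$, lengths, areas and gradients are hyperbolic; in the variable $w$ they are Euclidean. For a compact $K\subset\HH$, we denote by $K'$ its closed $1$-neighbourhood. Functions on $X$ are identified with their lifts to $\HH$.

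\section{Preliminaries}

\subsection{Geometric background}
Every $\gamma\neq1$ is hyperbolic, with fixed points in the compact set $\Lambda\subset\R$, so $c_\gamma\neq0$. The points $\xi_\gamma=-d_\gamma/c_\gamma$, for $\gamma\neq1$, are distinct and bounded, and they accumulate only on $\Lambda$. We use two facts from \cite{Su}; see also \cite[Chapter 14]{Bor}. First, the series $\sum_\gamma e^{-\sigma d(i,\gamma i)}$ converges if and only if $\sigma>\delta$. Second, $\Lambda$ is Ahlfors $\delta$-regular, so its $\epsilon$-neighbourhood $\Lambda(\epsilon)\subset\R$ has Lebesgue measure
\begin{align}
|\Lambda(\epsilon)|\ll\epsilon^{1-\delta}\qquad(0<\epsilon<1). \label{minkowski}
\end{align}

\begin{lem}\label{geometry}
\begin{enumerate}
\item Each of the series $\sum_\gamma y_\gamma(z)^\sigma$ and $\sum_{\gamma\neq1}|c_\gamma|^{-2\sigma}$ converges if and only if $\sigma>\delta$.
\item For $\gamma\neq\gamma'$ we have $|k_\gamma-k_{\gamma'}|^2\gg y_\gamma y_{\gamma'}$ on $\HH$.
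\item If $K\subset\HH$ is compact, then $\Gamma K$ is bounded in $\mathbb{C}$, and $\dist(x,\Lambda)\ll y$ for all $x+iy\in\Gamma K$. Conversely, the set $\{y\leq1,\ \dist(x,\Lambda)\leq2y\}$ projects to a bounded subset of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
On a geodesic with both endpoints in $\Lambda$ we have $\dist(x,\Lambda)\leq y\ll1$. Every point of $\Gamma K$ is at bounded distance from such a geodesic, which gives the first part of (3). Every point of the last set in (3) is also at bounded distance from such a geodesic, and these geodesics project into the convex core. This proves (3).

Since $\Gamma i$ and the ratios $d_\gamma/c_\gamma$ are bounded, we have $e^{-d(i,\gamma i)}\asymp y_\gamma(i)\asymp c_\gamma^{-2}$ for $\gamma\neq1$. Moreover $y_\gamma(z)\leq e^{d(z,z')}y_\gamma(z')$. This gives (1), and in particular $|c_\gamma|\gg1$. Finally, \eqref{k} gives $|k_\gamma-k_1|^2=4c_\gamma^2\,y\,y_\gamma$, and (2) follows by applying this at the point $\gamma'z$ to the element $\gamma\gamma'^{-1}$.
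\end{proof}

\subsection{The resolvent}
Put $P_s=-\Delta-s(1-s)$. The resolvent $R(s)=P_s^{-1}$ is holomorphic on $L^2(X)$ for $\Re s>1/2$, $\Im s>0$. It continues meromorphically as an operator $L^2_{\rm comp}\to H^2_{\rm loc}$. Neither $R(s)$ nor $E(s,\cdot)$ has a pole with $\Re s\geq1/2$ and $\Im s>0$; see \cite[Chapters 6 and 7]{Bor}. We need the following case of \cite[Theorem 2]{BD}.

\begin{thm}[Bourgain--Dyatlov]\label{BD}
Let $X$ be a convex co-compact hyperbolic surface, $\chi\in C_c^\infty(X)$ and $\kappa>0$. For all sufficiently large $\lambda$,
\begin{align*}
\|\chi R(1/2+i\lambda)\chi\|_{L^2\to L^2}\ll_{\chi,\kappa}\lambda^{-1+\kappa}.
\end{align*}
\end{thm}

From it we deduce a bound which is also valid far out in the funnels.

\begin{lem}\label{sup}
Let $f\in C_c^\infty(X)$ be supported in a fixed compact set. Then $R(s)f$ is bounded on $X$, locally uniformly for $\Re s\geq1/2$, $\Im s\geq1$. Moreover, for $\kappa>0$ and large $\lambda$,
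\begin{align*}
\|R(1/2+i\lambda)f\|_{L^\infty(X)}\ll_\kappa\lambda^{-1/2+\kappa}\|f\|_{L^2}.
\end{align*}
\end{lem}
\begin{proof}
Write $\lambda=\Im s$. The resolvent kernel of $\HH$, at distance $d$, is
\begin{align*}
G_s(d)=\frac1{2\pi}\int_d^\infty\frac{e^{-(s-1/2)t}}{\sqrt{2\cosh t-2\cosh d}}\,dt.
\end{align*}
For $\Re s\geq1/2$, the modulus of the integrand is decreasing and is at most $((t-d)\sinh d)^{-1/2}$. We split the integral at $t=d+1/\lambda$ and integrate by parts in the second range. This gives
\begin{align}
G_s(d)\ll(\lambda\sinh d)^{-1/2}. \label{kernel}
\end{align}

Take a finite partition of unity on $X$, each member $\rho$ of which is either supported in a small disc, or supported in one funnel and equal to $1$ near its end. A neighbourhood of the support of $\rho$ is isometric to an open subset of $Y$, where $Y$ is $\HH$ or a hyperbolic cylinder $\langle\gamma_0\rangle\backslash\HH$. Let $v=R(s)f$ and
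\begin{align*}
h=P_s(\rho v)=\rho f-[\Delta,\rho]v,
\end{align*}
which is supported in a fixed compact set. For $\Re s>1/2$ we have $\rho v\in L^2(Y)$, so $\rho v$ is obtained by applying the resolvent of $Y$ to $h$. The kernel of this resolvent is $G_s$ or its sum over $\langle\gamma_0\rangle$. In the second case, for $z'$ in a compact set, $d(z,\gamma_0^nz')\geq l|n-n_0(z)|-O(1)$, where $l$ is the translation length of $\gamma_0$. Therefore \eqref{kernel} and the Cauchy--Schwarz inequality give
\begin{align*}
\|\rho v\|_{L^\infty}\ll\lambda^{-1/2}\|h\|_{L^2}.
\end{align*}
This extends to $\Re s=1/2$ by continuity, and proves the first assertion. For $s=1/2+i\lambda$, Theorem \ref{BD} and Caccioppoli's inequality bound the $H^1$ norm of $v$ on compact sets by $O(\lambda^\kappa\|f\|_{L^2})$. Thus $\|h\|_{L^2}\ll\lambda^\kappa\|f\|_{L^2}$, which proves the second.
\end{proof}

\subsection{Regularity of the random model}
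\begin{lem}\label{regular}
Fix $z=x+iy$. Almost surely, $u_z$ and $\nabla u_z$ have no common zero. Moreover, for $w\in\R^2$ and $\eta>0$,
\begin{align}
\mathbb{P}(|u_z(w)|\leq\eta)\ll y^{-1/4}\eta^{1/2}. \label{smallball}
\end{align}
\end{lem}
\begin{proof}
Conditioning on all phases but $\phi_1$ gives \eqref{smallball}. Next, fix $\gamma$ and condition on all phases but $\phi_\gamma$. The pairs $(w,\phi_\gamma)$ with $u_z(w)=0$ and $\sin(k_\gamma\cdot w+\phi_\gamma)\neq0$ form a smooth surface. The critical points of the coordinate $\phi_\gamma$ on this surface are the points where $\nabla u_z(w)=0$. By Sard's theorem, almost surely every common zero $w$ of $u_z$ and $\nabla u_z$ satisfies $k_\gamma\cdot w+\phi_\gamma\in\pi\mathbb{Z}$. Apply this to three distinct elements $\gamma$. The triples of phases for which the three conditions have a common solution $w\in\R^2$ lie in countably many planes, and so form a null set.
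\end{proof}

\section{Nodal length in sets of small area}
The estimates in this section hold for arbitrary solutions of \eqref{eq}. The main one is the following.

\begin{prop}\label{small}
Let $K\subset\HH$ be compact and $C_0\geq1$. There is $c>0$ with the following property. Let $\lambda\geq1/c$ and $0<\eta<1/2$, and let $F$ be a real solution of \eqref{eq} on $\HH$ such that
\begin{align*}
\int_{K'}F^2\,dA\leq C_0,\qquad \area(S)\leq c,\quad\text{where } S=\{z\in K':|F(z)|<\eta\}.
\end{align*}
Let $A\subset K$ be a Borel set, let $A^*$ be its $1/\lambda$-neighbourhood, and put $m=\area(A^*\cup S)$. Then
\begin{align*}
\cL(F,A)\ll_{C_0}\lambda\big(m\log(1/\eta)+m^{3/4}\big).
\end{align*}
\end{prop}

\subsection{Proof of Proposition \ref{small}}
We start from a known local estimate.

\begin{lem}\label{jensen}
There are absolute constants $C_1,r_0>0$ such that every non-zero real solution of \eqref{eq} on $\HH$ satisfies, for $1/\lambda\leq r\leq r_0$,
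\begin{align*}
\cL(F,B(z,r))\ll r\left(\lambda r+\log\frac{\sup_{B(z,C_1r)}|F|}{\sup_{B(z,r)}|F|}\right).
\end{align*}
\end{lem}
\begin{proof}
We use the following consequence of Jensen's formula and integral geometry \cite[Section 6]{DF}. There is an absolute $c_1>0$ such that, if $H$ is holomorphic in the unit ball of $\mathbb{C}^2$ and real on $\R^2$, then its real zero set in the real disc $D$ of radius $c_1$ has length $O(1+\log(\sup|H|/\sup_D|H|))$.

We may assume that $z=i$. Put $r_1=C_1r/2$ and $\mu^2=1/4+\lambda^2$. The function $F(i+r_1w)e^{r_1\mu t}$ is annihilated by $(1+r_1w_2)^2\Delta_w+\partial_t^2$. For small $r_1$, this operator is uniformly elliptic and uniformly analytic in the unit ball. Hence $F(i+r_1w)$ extends holomorphically to a complex ball of absolute radius, where it is $O(e^{r_1\mu}\sup_{B(z,C_1r)}|F|)$. Choosing $C_1$ large and then $r_0$ small, we can apply the estimate above.
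\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
For $z\in A$, let $r(z)$ be the larger of $1/\lambda$ and the distance from $z$ to $\{|F|\geq\eta\}$. The hypotheses give $r(z)\ll\sqrt c$. So, for small $c$, Lemma \ref{jensen} applies to the discs below, and all of them lie in $K'$. By Vitali's lemma there are disjoint discs $B_j=B(z_j,r_j)$, with $r_j=r(z_j)$, such that the discs $5B_j$ cover $A$. Each $B_j$ lies in $A^*\cup S$, and $\sup_{5B_j}|F|\geq\eta$.

Let $M$ be the Hardy--Littlewood maximal function of $F^2\mathbf{1}_{K'}$, taken over discs of radius at most $1$. Elliptic estimates at scale $1/\lambda$ give
\begin{align*}
\sup_{5C_1B_j}F^2\ll(\lambda r_j)^2\inf_{B_j}M.
\end{align*}
Since $\lambda r_j\geq1$, Lemma \ref{jensen} yields
\begin{align*}
\cL(F,5B_j)\ll r_j\Big(\lambda r_j+\log(1/\eta)+\inf_{B_j}M^{1/4}\Big)\ll\lambda\int_{B_j}\big(\log(1/\eta)+M^{1/4}\big)\,dA.
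\end{align*}
By the weak type $(1,1)$ inequality, the integral of $M^{1/4}$ over a set of area at most $m$ is $O(C_0^{1/4}m^{3/4})$. Summing over $j$ finishes the proof.
\end{proof}

\subsection{Nodal domains of large diameter}
\begin{lem}\label{long}
Let $K\subset X$ be compact and let $F$ be a non-zero real solution of \eqref{eq} on $X$. For $r>0$ small in terms of $X$, at most $O(\cL(F,K)/r)$ nodal domains contained in $K$ have diameter at least $r$.
\end{lem}
\begin{proof}
Let $D\subset K$ be a nodal domain. Its boundary is a finite union of arcs, of total length $l$ say. If $l$ is small compared with the injectivity radius, we cover each component of $\partial D$ by a closed disc and successively merge discs that meet. This gives disjoint discs of total radius $O(l)$ covering $\partial D$. Their complement is connected and unbounded and does not meet $\partial D$, so it does not meet $D$. Hence $\diam D\ll l$. It follows that a domain of diameter at least $r$ has $l\gg r$. Since each nodal arc borders at most two domains, the lemma follows.
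\end{proof}

\section{Bourgain's de-randomisation for Eisenstein series}

\subsection{Approximating $E$ by finite sums}
We first show that the series \eqref{series} describes $E$ in mean square at high energy, whether or not it converges.

\begin{prop}\label{approx}
Let $K\subset\HH$ be compact. For every finite set $\mathcal{A}\subset\Gamma$,
\begin{align*}
\limsup_{\lambda\to\infty}\int_K\Big|E(1/2+i\lambda,z)-\sum_{\gamma\in\mathcal{A}}y_\gamma(z)^{1/2+i\lambda}\Big|^2dA\ll\sum_{\gamma\notin\mathcal{A}}y_\gamma(i),
\end{align*}
with a constant independent of $\mathcal{A}$.
\end{prop}

The proof uses the following almost orthogonality twice.

\begin{lem}\label{orth}
Let $K\subset\HH$ be compact and $0<\epsilon<1$. Let $b\in C^\infty(\HH)$ satisfy $|b|+|\nabla b|\ll1$ and vanish on $\Gamma K'\cap\{y<\epsilon\}$. Then, for every $\mathcal{B}\subset\Gamma$,
\begin{align*}
\int_K\Big|\sum_{\gamma\in\mathcal{B}}b(\gamma z)y_\gamma^{1/2+i\lambda}\Big|^2dA\ll\sum_{\gamma\in\mathcal{B}}\int_{K'}|b(\gamma z)|^2y_\gamma\,dA+\lambda^{-1}\epsilon^{-4}.
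\end{align*}
\end{lem}
\begin{proof}
Insert a smooth cutoff which equals $1$ on $K$ and is supported in $K'$, and expand the square. The diagonal gives the first term. Only those $\gamma$ with $\epsilon\ll y_\gamma\ll1$ on $K'$ contribute, and there are $O(1/\epsilon)$ of them because $\sum y_\gamma(i)<\infty$. For two distinct such elements, the phase $\log y_\gamma-\log y_{\gamma'}$ has bounded Hessian, and its gradient has length $\gg\epsilon$ by Lemma \ref{geometry}(2). One integration by parts bounds each off-diagonal term by $O(\lambda^{-1}\epsilon^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $0<\epsilon<1/2$. Choose a smooth function $\alpha(x)$ equal to $1$ on $\Lambda(\epsilon)$ and supported in $\Lambda(2\epsilon)$. Choose a smooth function $\beta(y)$ equal to $1$ for $y\leq\epsilon$ and to $0$ for $y\geq2\epsilon$. We may arrange that their $j$-th derivatives are $O_j(\epsilon^{-j})$. Put $\chi=1-\alpha\beta$. Then $|\chi|+|\nabla\chi|\ll1$. By Lemma \ref{geometry}(3), on the $\Gamma$-orbit of any fixed compact set, $\chi$ vanishes unless $y\gg\epsilon$. Since $P_sy^s=0$, we have $P_s(\alpha\beta y^s)=g_1+g_2$, where
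\begin{align*}
g_1=-\alpha\,(y^2\beta''+2sy\beta')\,y^s,\qquad g_2=-\alpha''\beta\,y^{s+2}.
\end{align*}

\textbf{An exact formula.} Let $f\in C_c^\infty(X)$ and $v=R(s)f$. We claim that, for $\Re s\geq1/2$ and $\Im s\geq1$,
\begin{align}
\int_XE(s,\cdot)f\,dA=\int_\HH\chi y^sf\,dA+\int_\HH(g_1+g_2)v\,dA. \label{exact}
\end{align}
For $\Re s>1$, the left hand side unfolds to $\int_\HH y^sf\,dA$. The function $v$ is bounded by Lemma \ref{sup}, and so is $\nabla v$ by elliptic estimates. We write $f=P_sv$ in $\int_\HH\alpha\beta y^sf\,dA$ and apply Green's formula. The boundary term at height $t$ is $O(t^{\Re s-1})$, which tends to $0$ with $t$. This proves \eqref{exact} for $\Re s>1$.

Now $\chi f$ and $g_1$ have compact support in $\HH$, and $g_2$ is integrable for $\Re s\geq1/2$. By Lemma \ref{sup}, both sides of \eqref{exact} are holomorphic for $\Re s>1/2$, $\Im s>1$, and continuous up to the boundary. The claim follows.

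From now on we take $s=1/2+i\lambda$, $\epsilon=\lambda^{-1/10}$ and $\kappa=(1-\delta)/40$. We assume that $f$ is supported in the projection of $K'$ and that $\|f\|_{L^2(X)}=1$.

\textbf{The term $g_1$.} We have $g_1=\lambda by^s$, where $|b|+|\nabla b|\ll1$ and $b$ is supported in $\Lambda(2\epsilon)\times[\epsilon,2\epsilon]$. By Lemma \ref{geometry}(3), the function $\tilde g_1=\sum_\gamma g_1\circ\gamma$ is supported in a compact subset of $X$ which does not depend on $\lambda$. Lemma \ref{orth} and \eqref{minkowski} give
\begin{align*}
\|\tilde g_1\|^2_{L^2(X)}\ll\lambda^2\Big(\int_\HH|b|^2y\,dA+\lambda^{-1}\epsilon^{-4}\Big)\ll\lambda^2\big(\epsilon^{1-\delta}+\lambda^{-3/5}\big)\ll\lambda^{2-4\kappa}.
\end{align*}
Hence, by Theorem \ref{BD},
\begin{align*}
\int_\HH g_1v\,dA=\int_X\tilde g_1v\,dA\ll\lambda^{1-2\kappa}\lambda^{-1+\kappa}=\lambda^{-\kappa}.
\end{align*}

\textbf{The term $g_2$.} We have $\int_\HH|g_2|\,dA\ll\epsilon^{-2}\int_0^{2\epsilon}y^{1/2}dy\ll\lambda^{1/20}$. By Lemma \ref{sup},
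\begin{align*}
\int_\HH g_2v\,dA\ll\lambda^{1/20-1/2+\kappa}\ll\lambda^{-\kappa}.
\end{align*}

Inserting both bounds in \eqref{exact} and using duality, we obtain
\begin{align*}
\Big\|E(s,\cdot)-\sum_{\gamma\in\Gamma}(\chi\circ\gamma)\,y_\gamma^s\Big\|_{L^2(K)}\ll\lambda^{-\kappa}.
\end{align*}
For large $\lambda$ we have $\chi\circ\gamma=1$ on $K$ for every $\gamma\in\mathcal{A}$. It remains to apply Lemma \ref{orth} with $b=\chi$, with $\mathcal{B}=\Gamma\setminus\mathcal{A}$, and with a constant multiple of $\epsilon$ in place of $\epsilon$.
\end{proof}

\subsection{Independence of the phases}
\begin{lem}\label{phases}
Let $z$ be as in Proposition \ref{limit} and let $\mathcal{A}\subset\Gamma$ be finite. Then, as $\lambda\to\infty$,
\begin{align*}
\big(z,(\lambda\log y_\gamma(z)+\theta \bmod 2\pi)_{\gamma\in\mathcal{A}}\big)\longrightarrow\big(z,(\phi_\gamma)_{\gamma\in\mathcal{A}}\big)\quad\text{in law}.
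\end{align*}
\end{lem}
\begin{proof}
By Weyl's criterion, it suffices to show that $\int_Kfe^{i\lambda\Phi}dA\to0$ for every continuous $f$, where $m\in\mathbb{Z}^{\mathcal{A}}\setminus\{0\}$ and
\begin{align*}
\Phi(z)=\sum_\gamma m_\gamma\log y_\gamma(z)=\Big(\sum_\gamma m_\gamma\Big)\log y-2\sum_{\gamma\neq1}m_\gamma\log|c_\gamma z+d_\gamma|.
\end{align*}
Suppose that $\Phi$ is constant. Letting $z$ tend to a real point other than the $\xi_\gamma$ gives $\sum m_\gamma=0$. Letting $z$ tend to $\xi_\gamma$ then gives $m_\gamma=0$ for each $\gamma\neq1$. So $m=0$, a contradiction. As $\Phi$ is real-analytic, it follows that $\nabla\Phi\neq0$ almost everywhere. The image of $f\mathbf{1}_K\,dA$ under $\Phi$ is therefore absolutely continuous, and the Riemann--Lebesgue lemma applies.
\end{proof}

\subsection{Proof of Proposition \ref{limit}}
Fix $R\geq1$ and a finite set $\mathcal{A}\subset\Gamma$. Define $F^{\mathcal{A}}_\lambda$, $F^{\mathcal{A}}_{\lambda,z}$ and $u_z^{\mathcal{A}}$ by keeping only the terms with $\gamma\in\mathcal{A}$ in \eqref{series} and \eqref{model}. By Taylor's formula, uniformly for $z\in K$,
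\begin{align*}
F^{\mathcal{A}}_{\lambda,z}(w)=\sum_{\gamma\in\mathcal{A}}y_\gamma(z)^{1/2}\cos\big(k_\gamma(z)\cdot w+\lambda\log y_\gamma(z)+\theta\big)+O_{\mathcal{A},R}(1/\lambda)
\end{align*}
in $C^1(|w|\leq R)$. Lemma \ref{phases} then shows that $(z,F^{\mathcal{A}}_{\lambda,z})\to(z,u^{\mathcal{A}}_z)$ in law.

The difference $F_\lambda-F_\lambda^{\mathcal{A}}$ solves \eqref{eq} on $\HH$. Elliptic estimates at scale $1/\lambda$ and Fubini's theorem give, for large $\lambda$,
\begin{align*}
\int_K\|F_{\lambda,z}-F^{\mathcal{A}}_{\lambda,z}\|^2_{C^1(|w|\leq R)}\,dA(z)\ll_R\int_{K'}|F_\lambda-F_\lambda^{\mathcal{A}}|^2dA.
\end{align*}
By Proposition \ref{approx}, the upper limit of the right hand side is $O(\sum_{\gamma\notin\mathcal{A}}y_\gamma(i))$. By independence and the Sobolev embedding, $\mathbb{E}\|u_z-u_z^{\mathcal{A}}\|^2_{C^1(|w|\leq R)}$ satisfies the same bound, with a constant depending on $R$. Both errors tend to $0$ as $\mathcal{A}$ increases to $\Gamma$, and the proposition follows. \qed

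\section{Concluding the proofs}

\subsection{Proof of Theorem \ref{main}}
It is enough to treat an arbitrary choice of $\theta=\theta(\lambda)$. Let $K\subset\HH$ be a closed disc. Proposition \ref{approx} with $\mathcal{A}=\emptyset$ gives $\int_{K'}F_\lambda^2\,dA\ll1$ for large $\lambda$. Proposition \ref{limit} and \eqref{smallball} give
\begin{align}
\limsup_{\lambda\to\infty}\area\{z\in K':|F_\lambda(z)|\leq\eta\}\ll\eta^{1/2}. \label{dark}
\end{align}
So Proposition \ref{small} applies for each small fixed $\eta$, once $\lambda$ is large. Taking $A=K$, we get
\begin{align}
\cL(F_\lambda,K)\ll\lambda. \label{yau}
\end{align}

\textbf{Nodal length.} Put $L_\lambda(z)=L(F_{\lambda,z})$. By Fubini's theorem and \eqref{yau}, every continuous $f$ supported in $K$ satisfies
\begin{align}
\frac1\lambda\int_{\{F_\lambda=0\}}f\,d\mathcal{H}^1=\int_KfL_\lambda\,dA+o(1). \label{fubini}
\end{align}
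By Lemma \ref{regular} and analyticity, almost surely the zero set of $u_z$ is regular and meets the unit circle in finitely many points. The functional $L$ is continuous in $C^1$ at every such function. Hence $(z,L_\lambda(z))$ converges in law to $(z,L(u_z))$.

To pass to expectations, let $T$ be large, and let $A$ be the $2/\lambda$-neighbourhood of $\{z\in K:L_\lambda(z)>T\}$. A disc of radius $2/\lambda$ centred in the latter set contains nodal length $\gg T/\lambda$. A covering argument and \eqref{yau}, for a larger disc, therefore give $\area(A^*)\ll1/T$. We apply Proposition \ref{small} in the larger disc with $\eta=T^{-2}$. In view of \eqref{dark}, this gives
\begin{align*}
\limsup_{\lambda\to\infty}\int_{K\cap\{L_\lambda>T\}}L_\lambda\,dA\ll\limsup_{\lambda\to\infty}\frac{\cL(F_\lambda,A)}{\lambda}\ll T^{-3/4}.
\end{align*}
Thus $L_\lambda$ is asymptotically uniformly integrable. It follows that $\ell$ is integrable on $K$ and that \eqref{fubini} tends to $\int f\ell\,dA$. The normalised length measures therefore converge vaguely to $\ell\,dA$, on $\HH$ and hence on $X$. Since $\partial U$ has area zero, \eqref{length} follows.

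\textbf{Nodal domains.} Let $\omega$ be continuous and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For $R\geq1$ put
\begin{align*}
\Psi_R(u)=\Psi(u)\,\omega(\diam D(u)/R).
\end{align*}
Suppose that $u(0)\neq0$ and that $u$ has a regular zero set. Then $\Psi_R$ is continuous at $u$. Indeed, if $D(u)$ is bounded, its boundary varies continuously under $C^1$ perturbations. If $D(u)$ is unbounded, it contains a path from the origin of diameter greater than $2R$, and so $\Psi_R$ vanishes near $u$. Moreover, $\Psi_R(F_{\lambda,z})\ll1$ for large $\lambda$, by the Faber--Krahn inequality. Let $\tilde U\subset\HH$ be a bounded Borel set which projects bijectively onto $U$. Proposition \ref{limit} and Lemma \ref{regular} give
\begin{align}
\int_{\tilde U}\Psi_R(F_{\lambda,z})\,dA\longrightarrow\int_{\tilde U}\mathbb{E}[\Psi_R(u_z)]\,dA. \label{trunc}
\end{align}

We compare $\lambda^2$ times the left hand side with $\cN(F_\lambda,U)$, for fixed $R$ and large $\lambda$. Nodal domains of diameter $O(R/\lambda)$ lift isometrically to $\HH$. Each nodal domain contributes at most $1+o(1)$, and it contributes only if it meets $U$ and has diameter at most $3R/\lambda$. A domain contained in $U$ of diameter at most $R/(2\lambda)$ contributes $1+o(1)$. By Lemma \ref{long} and \eqref{yau}, a fixed compact neighbourhood of $U$ contains $O(\lambda^2/R)$ domains of diameter at least $R/(2\lambda)$. By the Faber--Krahn inequality and $\area(\partial U)=0$, only $o(\lambda^2)$ domains of diameter at most $3R/\lambda$ meet $\partial U$. Consequently
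\begin{align*}
\lambda^{-2}\cN(F_\lambda,U)=\int_{\tilde U}\Psi_R(F_{\lambda,z})\,dA+O(1/R)+o(1).
\end{align*}
As $R\to\infty$, the expectation in \eqref{trunc} increases to $\nu(z)$, which is bounded, again by the Faber--Krahn inequality. Letting first $\lambda$ and then $R$ tend to infinity proves \eqref{count}. \qed

\subsection{Proof of Theorem \ref{positive} for $\delta\geq1/2$}
We must show that $D(u_z)$ is bounded with positive probability. As in the proof of Voronin's universality theorem \cite{V}, we exploit the fact that the amplitudes are square-summable but not summable.

Consider the points of $\partial\HH$ each of whose neighbourhoods $I$ satisfies
\begin{align}
\sum_{\gamma:\ \xi_\gamma\in I}y_\gamma(z)^{1/2}=\infty. \label{diverge}
\end{align}
They form a closed set, which is non-empty by Lemma \ref{geometry}(1) and compactness. This set does not depend on $z$, and so it is $\Gamma$-invariant. Hence it contains $\Lambda$.

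Fix $z$, and let $\Sigma$ be the infinite set of unit vectors at $z$ which point towards $\Lambda$. Suppose that a real measure on the disc $|w|\leq3$ annihilates $\cos(e\cdot w+\vartheta)$ for all $e\in\Sigma$ and $\vartheta\in\R$. By analyticity, its Fourier transform vanishes on the whole unit circle, so it annihilates $J_0(|w|)$. Now $J_0(0)>0>J_0(3)$. By the Hahn--Banach theorem there is therefore a finite sum
\begin{align*}
p(w)=\sum_{j=1}^nt_j\cos(e_j\cdot w+\vartheta_j),\qquad t_j>0,\quad e_j\in\Sigma,
\end{align*}
with $p(0)>0$ and $p<0$ on $|w|=3$.

Let $T$ be large. By \eqref{diverge}, and since the $y_\gamma(z)$ are bounded, there are disjoint finite sets $\mathcal{A}_j\subset\Gamma$ such that
\begin{align*}
|k_\gamma(z)-e_j|<1/T\quad(\gamma\in\mathcal{A}_j),\qquad\sum_{\gamma\in\mathcal{A}_j}y_\gamma(z)^{1/2}=Tt_j+O(1).
\end{align*}
With positive probability, $\phi_\gamma$ is within $1/T$ of $\vartheta_j$ modulo $2\pi$ for all $j$ and all $\gamma\in\mathcal{A}_j$. The sum of the remaining terms of \eqref{model} is independent of this event. Its supremum on $|w|\leq3$ has second moment $O(1)$, so it is at most $\sqrt T$ with probability at least $1/2$. When both events occur, $u_z=Tp+O(\sqrt T)$ on the disc. For large $T$, this forces $D(u_z)\subset\{|w|<3\}$. \qed

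\subsection{Proof of Theorem \ref{positive} for $\delta<1/2$}
Now $\sum y_\gamma^{1/2}$ and $C_2=\sum_{\gamma\neq1}|c_\gamma|^{-1}$ are finite. We have $y_\gamma\leq1/(c_\gamma^2y)$ for $\gamma\neq1$. Hence, if $y>C_2$, then $y^{1/2}>\sum_{\gamma\neq1}y_\gamma^{1/2}$. In that case $u_z$ has no zeros on the lines $k_1\cdot w+\phi_1\in\pi\mathbb{Z}$, so a bounded nodal domain would lie in a strip of width $\pi$. Its first Dirichlet eigenvalue would exceed $1$, whereas it must equal $1$. Thus $\nu=0$ on $\{y>C_2\}$.

To find points where $\nu>0$, we look for a point at which the directions are balanced.

\begin{lem}\label{balanced}
The function $Q(z)=\sum_\gamma y_\gamma(z)^{1/2}k_\gamma(z)^2$, where the squares are taken in $\mathbb{C}$, has a zero in $\HH$.
\end{lem}
\begin{proof}
Suppose not. The lines spanned by $\sqrt Q$ are the major axes of the $\Gamma$-invariant tensor $\sum y_\gamma^{1/2}k_\gamma\otimes k_\gamma$, so they define a continuous line field on $X$. We examine it near the boundary of the compact surface $\overline X=\Gamma\backslash(\overline\HH\setminus\Lambda)$. By \eqref{k},
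\begin{align*}
-y^{-1/2}Q(z)=1+\sum_{\gamma\neq1}\frac1{|c_\gamma z+d_\gamma|}\left(\frac{c_\gamma z+d_\gamma}{c_\gamma\bar z+d_\gamma}\right)^2.
\end{align*}
The right hand side extends continuously to the real points outside $\Lambda\cup\Gamma\infty$, and it is positive there. So the line field extends to $\partial\overline X$, minus the image of $\infty$, and is normal to the boundary. As $z\to\infty$, the right hand side tends to $1$. In the coordinate $\zeta=-1/z$, the line field near $\zeta=0$ therefore has direction $i\zeta^2(1+o(1))$.

Remove a small half-disc around $\zeta=0$ from $\overline X$ and round the corners. We follow the positively oriented boundary and record the rotation of the line field relative to the tangent. Only the indentation contributes. Along it $\arg\zeta$ decreases from $\pi$ to $0$, so the line field turns by $-2\pi$, while the tangent has no net rotation. On the other hand, by the Poincar\'e--Hopf theorem, the total relative rotation of a line field without singularities is $-2\pi$ times the Euler characteristic. So $X$ has Euler characteristic $1$. This is impossible, since $\Gamma$ is free of rank at least $2$.
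\end{proof}

Let $Q(z_0)=0$, and write $a_\gamma=y_\gamma(z_0)^{1/2}$ and $k_\gamma=k_\gamma(z_0)$. Then $\sum a_\gamma(k_\gamma\cdot e)^2=\frac12\sum a_\gamma$ for every unit vector $e$. For $|t|\leq1$ we have
\begin{align*}
\cos(\pi t)=1-2\sin^2(\pi t/2)\leq1-2t^2,
\end{align*}
with equality only at $t=0,\pm1$. The $k_\gamma$ are infinitely many distinct unit vectors, so
\begin{align*}
\sum_\gamma a_\gamma\cos(\pi k_\gamma\cdot e)<\sum_\gamma a_\gamma\big(1-2(k_\gamma\cdot e)^2\big)=0.
\end{align*}
Thus, when all the phases vanish, $u_{z_0}$ is positive at the origin and negative on the circle $|w|=\pi$. The series \eqref{model} converges absolutely and locally uniformly in $z$. So the same signs persist for $z$ near $z_0$, provided that a suitable finite set of phases is close to $0$. This event has positive probability, and hence $\nu>0$ near $z_0$. \qed

\end{document}
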